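\documentclass{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\def\Tbb{\mathbb{T}}
\def\Zbb{\mathbb{Z}}
\def\Qbb{\mathbb{Q}}
\def\Cbb{\mathbb{C}}
\def\Ccal{\mathcal{C}}
\def\Xcal{\mathcal{X}}
\def\tr{\mathrm{tr}}
\def\Rep{\mathrm{Rep}}
\newcommand{\G}{\mathrm{SL}_{2}(\mathbb{C})}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title{Adjoint Reidemeister torsions of two-bridge and arborescent knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Reidemeister torsion, vanishing identity, two-bridge knot, arborescent knot, Markoff map, character variety}

\begin{abstract}
We prove the vanishing identity of Gang, Kim and Yoon for every hyperbolic two-bridge knot and every boundary curve. We also show that their conjecture is false in general, by computing the sum of inverse torsions for an infinite family of hyperbolic arborescent knots.
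\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $M$ be the exterior of a knot $K\subset S^3$ and $\Xcal_K$ be the variety of its irreducible $\G$-characters. A \emph{boundary curve} $\gamma$, that is, an essential simple closed curve in $\partial M$, determines a trace function $\tr_\gamma$ on $\Xcal_K$. It also determines the \emph{adjoint Reidemeister torsion} $\Tbb_\gamma(\chi)\in\Cbb^\ast$ of each $\gamma$-regular character $\chi$, see \cite{Por97}. Guided by the 3d--3d correspondence, Gang, Kim and Yoon \cite[Conjecture 1.1]{GKY21} conjectured that if $K$ is hyperbolic and every component of $\Xcal_K$ has dimension one, then every boundary curve satisfies
\begin{equation}\label{eqn:conj}
\sum_{\chi\in\tr_\gamma^{-1}(t)}\frac{1}{\Tbb_\gamma(\chi)}=0\quad\textrm{for generic } t\in\Cbb.
\end{equation}

They proved this for the figure-eight knot. Yoon proved it for hyperbolic twist knots and all $\gamma$ \cite{Yoo22a}, and for hyperbolic two-bridge knots when $\gamma$ is a meridian $\mu$ \cite{Yoo22b}. March\'e and Yoon \cite{MY25} extended the latter result to parabolic representations. Related identities hold for connected sums \cite{PY23} and for once-punctured torus bundles of tunnel number one \cite{TrY21}.

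We settle the conjecture for two-bridge knots, and we disprove it in general. For the two-bridge knot with Schubert normal form $(p,q)$, let $d$ be the distance from $\infty$ to $q/p$ in the Farey graph. A hyperbolic knot has $d\geq3$.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:int1}
Let $K$ be a hyperbolic two-bridge knot and $\gamma$ be any boundary curve. For $0\leq k\leq d-3$ and generic $t\in\Cbb$ we have
\[\sum_{\chi\in\tr_\gamma^{-1}(t)}\frac{\tr_\mu(\chi)^k}{\Tbb_\gamma(\chi)}=0.\]
The case $k=0$ is the identity \eqref{eqn:conj}.
\end{theorem}

The same computation gives the meridian case of the integrality conjecture \cite[Conjecture 3.1]{GKY21} for all two-bridge knots (Theorem \ref{thm:int}). That case was known for twist knots \cite{TTY26} and torus knots \cite{TeY26, MT26}.

\begin{theorem}[Theorem \ref{thm:main2}]\label{thm:int2}
There are infinitely many hyperbolic knots $K$ such that every component of $\Xcal_K$ has dimension one, a generic fiber of $\tr_\mu$ consists of $\mu$-regular characters, and \eqref{eqn:conj} fails for $\gamma=\mu$. One of them has a diagram with eleven crossings and satisfies
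\[\sum_{\chi\in\tr_\mu^{-1}(c)}\frac{1}{\Tbb_\mu(\chi)}=\pm\frac{c^2-2}{(c^2-3)(2c^4-8c^2-1)}\quad\textrm{for generic } c\in\Cbb.\]
\end{theorem}

Both proofs cut the knot along a sphere meeting it in four points, and they draw on several earlier ideas. The torsion is viewed as a volume form, as in \cite{Wit91, Dub05, Ben20}. The sum \eqref{eqn:conj} is viewed as a sum of residues, as in \cite{GKY21, Yoo22a, Yoo22b}. Traces are organized by Markoff maps \cite{Bow98, TWZ08}, whose recursion was applied to two-bridge character varieties in \cite{Che20}.

Section \ref{sec:basic} fixes conventions and derives the gluing formulas. The main results are stated in Section \ref{sec:main} and proved in Sections \ref{sec:proof1}--\ref{sec:proof3}.

\section{Preliminaries: the adjoint Reidemeister torsion and tangles}\label{sec:basic}

\subsection{Basic definitions}
For a based cochain complex with a basis $\mathbf h^\ast$ of its cohomology, let
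\[\tau=\prod_i\left[(\delta b^{i-1},\mathbf h^i,b^i)/\mathbf c^i\right]^{(-1)^{i+1}}\]
be its torsion. Here $\mathbf c^i$ is the given basis in degree $i$, and $\delta b^i$ is a basis of $\mathrm{Im}\,\delta^i$. Let $\g=\mathfrak{sl}_2(\Cbb)$, with Killing form $\langle\cdot,\cdot\rangle$. Let $\rho$ be a $\mu$-regular representation of $\pi_1(M)$, and $P\in\g$ be a non-zero vector fixed by the peripheral subgroup. Then $1/\Tbb_\mu(\rho)=\pm\tau$ for the complex $C^\ast(M;\g_\rho)$, with the cohomology basis given by
\[\langle P,\mathbf h^1(\mu)\rangle=\langle P,\mathbf h^2(\partial M)\rangle=1.\]
Throughout the paper, the sign $\pm$ in a formula for a torsion does not depend on the representation.

We use two known facts. First, the trefoil has $\Tbb_\mu=\pm1/2$, by \cite[Theorem 1.1]{Yoo22b} with $(p,q)=(3,1)$. Second, let $m$ and $\ell$ be the eigenvalues of $\rho(\mu)$ and $\rho(\gamma)$ on a common eigenvector. A $\mu$-regular character with $m\neq\pm1$ and $d\ell\neq0$ is $\gamma$-regular, and
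\begin{equation}\label{eqn:change}
\Tbb_\gamma=\frac{d\log\ell}{d\log m}\,\Tbb_\mu,
\end{equation}
see \cite[Propositions 3.26 and 4.7]{Por97} and \cite[Section 4]{GKY21}.

Fix $c\in\Cbb$, put $\kappa=4-c^2$, and let $\Ccal$ be the two-dimensional conjugacy class of non-central matrices of trace $c$. A \emph{representation} of a marked surface, a tangle or a knot means a representation of the fundamental group of the complement that sends every meridian into $\Ccal$. We write $\Rep(\cdot)$ for the variety of these.

\subsection{The four-marked sphere}
Write the four-marked sphere $S$ as a union of two twice-marked \emph{side discs}, with meridians $a_\pm,b_\pm$ satisfying $a_-b_-=a_+b_+=h$. Essential curves in $S$ are labeled by \emph{slopes} $s\in\Qbb\cup\{\infty\}$, the vertices of the Farey graph. The slopes $\infty,0,1,-1$ are represented by $h$, $a_-a_+^{-1}$, $a_-b_+^{-1}$, $b_-a_+^{-1}$. Let $2-x_s$ be the trace of the curve of slope $s$.

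If $x,y,y'$ are the values of $x_s$ on a Farey triangle, then Fricke's relation (see \cite{Gol09}) reads
\begin{equation}\label{eqn:V}
\sigma^2=xyy',\qquad \sigma:=x+y+y'-\kappa.
\end{equation}
The two triangles on the edge with values $x,y$ give the two roots $y'$ of \eqref{eqn:V}, so their values of $\sigma$ add up to $xy$. It follows that $x_s=X_s^2$ for a \emph{Markoff map} $X$. This means that
\begin{equation}\label{eqn:markoff}
X_s^2+X_t^2+X_r^2-X_sX_tX_r=\kappa,\qquad X_r+X_{r^\ast}=X_sX_t
\end{equation}
for any two adjacent Farey triangles $(s,t,r)$ and $(s,t,r^\ast)$.

For $c\neq0,\pm2$ the cubic surface $V$ defined by \eqref{eqn:V} is the character variety of $S$. Its singular points are $(\kappa,0,0)$, $(0,\kappa,0)$ and $(0,0,\kappa)$, and these are exactly the reducible characters. Its smooth part carries the nowhere vanishing form
\[\Omega=\frac{dx\wedge dy}{2\sigma-xy}.\]

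Let $[s]$ be the rational tangle in which the curve of slope $s$ bounds a disc disjoint from the arcs. Its group is free on two meridians. Its characters form a line $Z_{[s]}$ with coordinate $u=x_t$, where $t$ is a neighbor of $s$, and restriction identifies this line with $\{x_s=0\}\subset V$. We put $\omega_{[s]}=du$.

Set $\nu=(x_1-x_{-1})/(x_\infty x_0)$, so that $\sigma=x_\infty x_0(1+\nu)/2$ on the triangle $(\infty,0,1)$. The groups of $[\pm1/2]$ and $[\pm1/3]$ are free on $a_-,a_+$. With $u=x_0$, the equations \eqref{eqn:markoff} give
\begin{equation}\label{eqn:twist}
\begin{array}{lll}
{[\pm1/2]}: & x_\infty=u(\kappa-u), & \nu=\pm(2-u)/u,\\[2pt]
{[\pm1/3]}: & x_\infty=\Phi(u):=(\kappa-u)(u-1)^2,\quad & \nu=\pm(3-u)/(u-1).
\end{array}
\end{equation}

The sum $T'+T''$ of two tangles is obtained by gluing the right side disc of $T'$ to the left side disc of $T''$. We call the glued disc the \emph{middle disc}.

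\begin{lemma}\label{lem:sum}
Consider a representation of $T'+T''$ with $\xi:=x_\infty\notin\{0,4,\kappa\}$, and mark the values on the summands by primes. Wherever the right-hand sides are defined, we have
\[x_0=\frac{\xi\,x_0'x_0''(\nu'+\nu'')^2}{4(\kappa-\xi)},\qquad \nu=\frac{\nu'\nu''+1-4/\xi}{\nu'+\nu''}.\]
\end{lemma}
\begin{proof}
Conjugate so that $h=-\mathrm{diag}(\theta,\theta^{-1})$, where $\xi=2+\theta+\theta^{-1}$. The equations $\tr\,a_\pm=\tr\,a_\pm^{-1}h=c$ force the diagonal entries of $a_\pm$ to be $c\theta/(\theta-1)$ and $c/(1-\theta)$. Its off-diagonal entries therefore have product $\epsilon=(\xi-\kappa)/(4-\xi)\neq0$. Let $\lambda$ be the upper right entry of $a_-$ divided by that of $a_+$. Multiplying matrices gives $x_k=\epsilon(\theta^k\lambda+\theta^{-k}\lambda^{-1}-2)$ for $k=0,\pm1$. Hence
\[x_0=\epsilon\,\frac{(\lambda-1)^2}{\lambda},\qquad \nu=J\,\frac{\lambda+1}{\lambda-1},\qquad\textrm{where } J=\frac{\theta-1}{\theta+1},\quad J^2=1-\frac4\xi.\]
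The same formulas hold for the summands, and $\lambda=\lambda'\lambda''$. Substituting proves the lemma.
\end{proof}

\subsection{A gluing formula}
Let $c$ be generic. Let $T=R_1+R_2$ be a sum of two rational tangles, and write $x_\infty=\Phi_i(u_i)$ on $R_i$. We define a plane curve, and a form on its smooth part, by
\[Z_T=\{\Phi_1(u_1)=\Phi_2(u_2)\},\qquad \omega_T=\frac{du_1}{\Phi_2'(u_2)}=\frac{du_2}{\Phi_1'(u_1)}.\]
A representation of a twice-marked disc is irreducible if and only if $x_\infty\notin\{0,\kappa\}$. So a point of $Z_T$ with $x_\infty\notin\{0,\kappa\}$ comes from exactly one conjugacy class of representations of $T$.

We call a representation of a rational tangle \emph{good} if it is irreducible on $S$. For a sum $T$ we require in addition that it gives a smooth point of $Z_T$ with $x_\infty\notin\{0,\kappa\}$.

\begin{lemma}\label{lem:glue}
Let a knot $K$ be the union along $S$ of tangles $T_1$ and $T_2$, each of which is rational or a sum of two rational tangles. Let $\rho\in\Rep(K)$ be good on both. Let $e_i$ be a tangent vector to $Z_{T_i}$ at $\rho$, and use the same symbol for its image in $V$. If $\Omega(e_1,e_2)\neq0$, then $\rho$ is $\mu$-regular and
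\[\frac1{\Tbb_\mu(\rho)}=\pm2\,\frac{\omega_{T_1}(e_1)\,\omega_{T_2}(e_2)}{\Omega(e_1,e_2)}.\]
\end{lemma}
\begin{proof}
Let $(N,L)$ be a marked surface, a tangle, or $(S^3,K)$, triangulated with $L$ as a subcomplex. Consider the cochain complex $C^\ast(N,L)$ whose coefficients are $\g_\rho$ on the cells outside $L$, and $\Cbb P_a\subset\g$ on a cell of $L$ with meridian $a$. Here $P_a=\rho(a)-\frac c2I$. We base the complex by a fixed basis of $\g$ and the vectors $P_a$; reversing $a$ only changes the sign of $P_a$.

The group $H^1$ of this complex consists of the classes in $H^1(N\setminus L;\g_\rho)$ that vanish on the meridians. These are the infinitesimal deformations of $\rho$ with $c$ fixed. When there is no other cohomology, the torsion is a volume form $\tau_N$ on $H^1$. It is invariant up to sign under subdivisions, and under collapses of pairs of cells that both lie in $L$ or both lie outside $L$. These signs, and those in the multiplicativity of torsion, depend only on the cell structures and the Betti numbers \cite[Section 3]{Tur86}. They are thus the same for all $\rho$ and $c$ under consideration.

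\emph{Discs and rational tangles.} A twice-marked disc with meridians $a,b$ collapses to an arc joining the marked points, whose complex is $\Cbb P_a\oplus\Cbb P_b\to\g$. If $\rho$ is non-abelian, only $H^1$ survives, and $\tau(v)=\pm\det(P_a,P_b,v)$. This is a constant multiple of $\tr(v[\rho(a),\rho(b)])$, which is the derivative of $\tr\,\rho(ab)$ when $\rho(a)$ is conjugated in the direction $v$. So $\tau=\pm C\,dx_\infty$ for an absolute constant $C$. A rational tangle $R$ is the product of such a disc with an interval, so $\tau_R=\pm C\omega_R$.

\emph{Sums.} Suppose that a representation of $T=R_1+R_2$ is non-abelian on the middle disc $D$ and gives a smooth point of $Z_T$. The Mayer--Vietoris map $H^1(R_1)\oplus H^1(R_2)\to H^1(D)$ is the surjection $\Phi_1'du_1-\Phi_2'du_2$. Thus $H^1(T)$ is the tangent line of $Z_T$, there is no other cohomology, and $\tau_T=\pm C\omega_T$.

\emph{The sphere.} An irreducible representation of $S$ has $H^0=H^2=0$. So $\tau_S$ is a regular, nowhere vanishing $2$-form on the smooth part of $V$. As $V$ is normal, $\tau_S=f\Omega$ for a unit $f$ on $V$. A unit is constant on each affine line $\{x_s=0\}$. There are infinitely many such lines, and any two meet, because each contains two of the three singular points. Hence $f=f(c)$ is constant on $V$.

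\emph{The knot.} Let $W$ be a tubular neighborhood of $K$. The kernel of $C^\ast(S^3,K)\to C^\ast(M;\g_\rho)$ splits along the three eigenlines of $\mathrm{Ad}\rho(\mu)$. The two lines with eigenvalue different from $1$ give a shifted complex of the torus $\partial W$, which is acyclic with torsion $\pm1$. The line $\Cbb P$ gives $C^\ast(W,\partial W;\Cbb)$, whose cohomology is spanned by the duals of a meridian disc and of $W$. The connecting maps are
\[\mathbf h^1\mapsto\langle P,\mathbf h^1(\mu)\rangle/\langle P,P\rangle,\qquad \mathbf h^2\mapsto\langle P,\mathbf h^2(\partial M)\rangle/\langle P,P\rangle,\]
and they enter the torsion with opposite exponents. So $C^\ast(S^3,K)$ is acyclic exactly when $\rho$ is $\mu$-regular, and then its torsion is $\pm1/\Tbb_\mu$.

The Mayer--Vietoris sequence along $S$ now proves the lemma with $C^2/f(c)$ in place of $2$. This factor does not depend on $K$, so we may compute it on the trefoil. Take $T_1=[\infty]$ and $T_2=[r]$, and use a Farey triangle $(r,r_1,r_2)$ as coordinates. Then $\Omega=4\,dX_r\wedge dX_{r_1}/(2X_{r_2}-X_rX_{r_1})$ and $\omega_{T_2}=2X_{r_1}dX_{r_1}$. At a point with $X_r=0$ this gives
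\begin{equation}\label{eqn:rational}
\frac{\omega_{T_1}(e_1)\,\omega_{T_2}(e_2)}{\Omega(e_1,e_2)}=\frac{X_{r_1}X_{r_2}}{\partial_uX_r},
\end{equation}
where $u=X_0^2$ is the coordinate on $Z_{T_1}$. For the trefoil, $r=1/3$, we have $X_r=(u-1)X_1$ and $X_{r_1}X_{r_2}=uX_1$, so \eqref{eqn:rational} equals $1$. Since $\Tbb_\mu=\pm1/2$, the factor is $\pm2$.
\end{proof}

\section{Adjoint Reidemeister torsion of two-bridge and arborescent knots}\label{sec:main}
The two-bridge knot with Schubert normal form $(p,q)$, where $p\geq3$ is odd, is the union of $[\infty]$ and $[q/p]$ along $S$. Let $d$ be the Farey distance between these slopes. We have $d\leq2$ only if $q\equiv\pm1\pmod p$, which is the case of torus knots.

\begin{theorem}\label{thm:main}
Let $K$ be a hyperbolic two-bridge knot, $\gamma$ be a boundary curve, and $0\leq k\leq d-3$ be an integer. Then
\[\sum_{\chi\in\tr_\gamma^{-1}(t)}\frac{\tr_\mu(\chi)^k}{\Tbb_\gamma(\chi)}=0\quad\textrm{for generic } t\in\Cbb.\]
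\end{theorem}

\begin{theorem}\label{thm:int}
For every two-bridge knot and every integer $g\geq0$, the sum $\sum_{\chi\in\tr_\mu^{-1}(c)}(2\Tbb_\mu(\chi))^{g-1}$ agrees for generic $c$ with an element of $\Zbb[c^2]$.
\end{theorem}

For the counterexamples, let $n$ be a positive integer prime to $6$ and put
\begin{equation}\label{eqn:tangles}
T_1=[1/3]+[-1/3],\qquad T_2=[-1/2]+[1/3].
\end{equation}
Let $K_n\subset S^3$ be obtained by gluing $\partial T_1$ to $\partial T_2$ by any homeomorphism that sends the slopes $\infty,0,1$ of $T_1$ to the slopes $0,\frac1n,\frac1{n-1}$ of $T_2$.

\begin{theorem}\label{thm:main2}
The link $K_n$ is a hyperbolic knot, and every component of $\Xcal_{K_n}$ has dimension one. For generic $c$, all characters in $\tr_\mu^{-1}(c)$ are $\mu$-regular, and
\[\sum_{\chi\in\tr_\mu^{-1}(c)}\frac1{\Tbb_\mu(\chi)}=\pm\frac{j\kappa-2}{(\kappa-1)\left((j+1)\kappa^2-(j^2+3j+4)\kappa-1\right)},\]
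where $\kappa=4-c^2$ and $j=(n+1)/2$.
\end{theorem}

\begin{remark}
The right-hand side takes the value $\pm2/(3n)$ at $\kappa=4$, so the knots $K_n$ are pairwise distinct. It is not a polynomial, so these knots also disprove the integrality conjecture \cite[Conjecture 3.1]{GKY21} at $g=0$. One may draw $K_n$ as the closure of the sum of $T_2$ and a quarter turn of $T_1+[n]$. Since $T_1+[1]=[1/3]+[2/3]$, the knot $K_1$ has a diagram with $5+6$ crossings.
\end{remark}

\begin{remark}
The non-zero sum comes from two characters of $T_2$ that are reducible on the essential Conway sphere $S$. They do not extend to $K_n$, but they carry residues. We do not know whether \eqref{eqn:conj} holds for every hyperbolic knot whose exterior contains no closed essential surface.
\end{remark}

\subsection{A proof of Theorem \ref{thm:main}}\label{sec:proof1}
Consider the Markoff map with $X_\infty=0$ and with $X_0,X_1$ indeterminates, so that $u=X_0^2$ and $\kappa=X_0^2+X_1^2$. By induction using \eqref{eqn:markoff}, each $X_s$ with $s\in\Qbb$ lies in $\Zbb[X_0,X_1]$. Its top homogeneous part is, up to sign, a monomial whose degree is the denominator of $s$.

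Slopes fall into three classes modulo $2$, and changing the sign of a Markoff map on two classes gives another Markoff map. So if $s$ is in the class of $\epsilon\in\{0,1\}$, then
\[X_s=X_\epsilon\,\psi_s(\kappa,u),\qquad\psi_s\in\Zbb[\kappa,u],\]
and $\psi_s$ has leading coefficient $\pm1$ in $u$. The linear terms in \eqref{eqn:markoff} show that $\psi_s(0,0)=\pm1$.

Let $r=q/p$, and choose adjacent Farey triangles $(r_1,r_2,r)$ and $(r_1,r_2,r^\ast)$. The slopes $r$ and $r^\ast$ lie in the same class. Put $\psi=\psi_r$ and $\psi^\ast=\psi_{r^\ast}$. As $\psi(0,0)\neq0$, neither $u$ nor $\kappa-u$ divides $\psi$. Thus for generic $c$ the irreducible characters of $K$ correspond to the roots $u$ of $\psi$. At a simple root, Lemma \ref{lem:glue} and \eqref{eqn:rational} give
\begin{equation}\label{eqn:torsion}
\frac1{\Tbb_\mu}=\pm\frac{2\psi^\ast}{\partial_u\psi}.
\end{equation}

We estimate this on each branch as $c\to\infty$. Give the field of Puiseux series in $c^{-1}$ its non-archimedean absolute value, and put $R=|c|>1$, so that $|\kappa|=R^2$. Fix a root $u$ of $\psi$ in this field, and square roots $X_0,X_1\neq0$ of $u$ and $\kappa-u$. The next claim is a non-archimedean form of Bowditch's connectedness theorem \cite{Bow98, TWZ08}. Compare also the description of ideal points in \cite{Oht94}.

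\begin{claim}\label{claim:conn}
The set $B=\{s:|X_s|\leq1\}$ is connected in the Farey graph.
\end{claim}
\begin{proof}
Otherwise, choose $s,s'$ in different components of $B$ that are separated by as few Farey edges as possible. An endpoint of a separating edge is separated from each of $s$ and $s'$ by fewer edges, so it is not in $B$.

Cross the separating edges in order from $s$ to $s'$. At each step, the value at the vertex left behind is smaller in absolute value than the product of the values on the edge. This is clear at the first step. If it holds at one step, then by \eqref{eqn:markoff} the new vertex has the same absolute value as the product, so it dominates its triangle. It lies on the next edge, so the assertion holds at the next step. We end with $|X_{s'}|>1$, a contradiction.
\end{proof}

\begin{claim}\label{claim:est}
We have $\partial_u\psi\neq0$ and $|\psi^\ast/\partial_u\psi|\leq R^{2-d}$.
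\end{claim}
\begin{proof}
By Claim \ref{claim:conn} there is an embedded path $\infty=s_0,s_1,\dots,s_N=r$ in $B$, and $N\geq d$. Put $Y_i=X_{s_i}$. For $0<i<N$, list the neighbors of $s_i$ in order from $s_{i-1}$ to $s_{i+1}$. Suppose this takes $l$ steps, and let $W$ be the value at the neighbor following $s_{i-1}$. Then
\begin{equation}\label{eqn:cheb}
Y_{i+1}=U_l(Y_i)W-U_{l-1}(Y_i)Y_{i-1},\qquad W^2-Y_{i-1}Y_iW+Y_{i-1}^2+Y_i^2=\kappa,
\end{equation}
where $U_l(2\cos\theta)=\sin l\theta/\sin\theta$. The second equation gives $|W|=R$, and its derivative gives $|\partial_uW|\leq\max(|\partial_uY_{i-1}|,|\partial_uY_i|)$. The first equation gives $|U_l(Y_i)|<1$. The roots of $U_l$ are simple, so $|U_l'(Y_i)|=1$. Differentiating the first equation, we obtain
\[\left|\partial_uY_{i+1}-U_l'(Y_i)W\partial_uY_i\right|\leq\max(|\partial_uY_{i-1}|,|\partial_uY_i|).\]
We have $\partial_uY_0=0$. Since $Y_1^2$ is $u$ or $\kappa-u$, we also have $|\partial_uY_1|=|Y_1|^{-1}\geq1$. By induction $|\partial_uY_{i+1}|=R\,|\partial_uY_i|$, and so $|\partial_uX_r|\geq R^{N-1}$.

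As $X_r=0$, the neighbors of $r$ take only the values $\pm X_{r_1}$ and $\pm X_{r_2}$, and $X_{r_1}^2+X_{r_2}^2=\kappa$. One neighbor lies in $B$, so $|X_{r_1}X_{r_2}|\leq R$. The claim follows from $\psi^\ast/\partial_u\psi=X_{r_1}X_{r_2}/\partial_uX_r$.
\end{proof}

Put $c=m+m^{-1}$ and let $Y\subset\Cbb^\ast\times\Cbb$ be the curve $\psi=0$ in the variables $(m,u)$. It is reduced by Claim \ref{claim:est}, and finite over the $m$-line. The matrices
\[\rho(a_-)=\begin{pmatrix}m&1\\0&m^{-1}\end{pmatrix},\qquad\rho(a_+)=\begin{pmatrix}m&0\\u&m^{-1}\end{pmatrix}\]
define a representation of $\pi_1(M)$ at all but finitely many points of $Y$, hence at all points. Every irreducible character arises in this way, from the points $(m^{\pm1},u)$.

Take $\mu=a_-$. Then $\rho(\gamma)$ is upper triangular. Its upper left entry $\ell$ is a regular function on $Y$, and $m\mapsto m^{-1}$ inverts it. For generic $t=\ell_0+\ell_0^{-1}$, the set $\tr_\gamma^{-1}(t)$ is therefore identified with $\{\ell=\ell_0\}\subset Y$. Consider the form
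\[\eta=c^k\,\frac{\ell}{\ell-\ell_0}\,\frac{\psi^\ast}{\partial_u\psi}\,\frac{dm}m\]
on the smooth projective model of $Y$, which may be disconnected. By \eqref{eqn:change} and \eqref{eqn:torsion}, its residue at a point with $\ell=\ell_0$ is $\pm c^k/(2\Tbb_\gamma)$.

Near any other point of $Y$ we have $\eta=f\,dm/\partial_u\psi$ with $f(m,u)$ holomorphic. The sum of $f/\partial_u\psi$ over the nearby roots equals $\frac1{2\pi i}\oint f\,du/\psi$, which is holomorphic in $m$. So the residues of $\eta$ on the branches through that point add up to zero.

At a point at infinity we have $m\in\{0,\infty\}$, and $\ell\neq\ell_0$ because $\ell_0$ is generic. The function $c^k\psi^\ast/\partial_u\psi$ vanishes there by Claim \ref{claim:est}, since $k\leq d-3$. As $dm/m$ has a simple pole, $\eta$ is holomorphic there. The residue theorem completes the proof. \qed

\subsection{A proof of Theorem \ref{thm:int}}\label{sec:proof2}
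The ring $A=\Zbb[\kappa,u]/(\psi)$ is free of finite rank over $\Zbb[\kappa]=\Zbb[c^2]$. For $g=0$, by \eqref{eqn:torsion} and Lagrange interpolation, the sum is up to sign a coefficient of the remainder of $\psi^\ast$ modulo $\psi$. For $g\geq1$ it suffices to show that $\psi^\ast$ is a unit of $A$, as the sum is then the trace of an element of $A$.

Suppose that $\psi$ and $\psi^\ast$ have a common zero over an algebraically closed field, and choose $X_0,X_1$ in this field accordingly. Then $X_r=X_{r^\ast}=0$, so $X_{r_1}X_{r_2}=0$. Over any commutative ring, a Markoff map that vanishes at two adjacent slopes is constant up to sign on each class modulo $2$. Hence $X_\epsilon=0$, where $\epsilon$ is the class of $r$. Also $X_{1-\epsilon}\neq0$, because $\psi(0,0)=\pm1$.

Now replace $X_\epsilon$ by a dual number $\delta\neq0$ with $\delta^2=0$. This does not change $(\kappa,u)$, so we still have $X_r=X_{r^\ast}=0$. One of $X_{r_1},X_{r_2}$ is congruent to $\pm X_{1-\epsilon}$ modulo $\delta$. It is a unit, so the other vanishes. Then $\delta=\pm X_r=0$, a contradiction. \qed

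\subsection{A proof of Theorem \ref{thm:main2}}\label{sec:proof3}
Let $T_1,T_2$ be as in \eqref{eqn:tangles}. We write $x,y,y'$ for the values at the slopes $\infty,0,1$ of $T_1$, and $z$ for the value at the slope $\infty$ of $T_2$. Let $h_1$ be the curve of slope $\infty$ of $T_1$. It has slope $0$ in $T_2$, and $T_2\cup[0]$ is a two-bridge link of determinant $3-2=1$, that is, the unknot. Thus
\begin{equation}\label{eqn:unknot}
\textrm{the group of $T_2$ modulo $h_1$ is infinite cyclic, generated by a meridian.}
\end{equation}

\begin{claim}
The link $K_n$ is a hyperbolic knot.
\end{claim}
\begin{proof}
Neither tangle has a closed component. The tangle $T_1$ pairs its endpoints as $[0]$ does, and $T_2$ pairs them as $[\infty]$ does. Since $n$ is odd, the two pairings of the marked points of $S$ differ, so $K_n$ is a knot.

The double branched covers of $T_1$ and $T_2$ are Seifert fibered over discs with cone points of orders $(3,3)$ and $(2,3)$. Their fibrations are unique, and the gluing does not match the fibers, which lift the two curves of slope $\infty$. So the double branched cover of $K_n$ is irreducible and not Seifert fibered. Hence $K_n$ is prime, and is neither a two-bridge knot nor a pretzel knot. By the theorem of Bonahon and Siebenmann \cite[Theorem 1.5]{FG09}, a prime non-hyperbolic arborescent knot bounds an unknotted band or is, up to reflection, a pretzel knot $P(k_1,k_2,k_3,-1)$. Therefore $K_n$ is hyperbolic.
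\end{proof}

In the next claim $c$ is arbitrary. We repeatedly use that the centralizer of a non-central element of $\G$ is abelian.

\begin{claim}\label{claim:dim}
A representation of a side disc of $[\pm1/2]$ or $[\pm1/3]$ has at most a one-dimensional set of extensions over the tangle, and finitely many if it is non-abelian. Moreover, $\dim\Rep(K_n)\leq4$.
\end{claim}
\begin{proof}
By \eqref{eqn:twist}, $u=2-\tr\,a_-a_+^{-1}$ takes finitely many values on the extensions. This confines the remaining generator to a curve in $\Ccal$. The non-abelian pairs with given $u$ form at most two conjugacy classes, and a non-abelian representation of the disc has centralizer $\{\pm I\}$. This proves the first assertion.

Suppose that $c=\pm2$, that $h$ has non-central image, and that one of the three discs of $T_i$ is abelian. All three discs have the same character, so they are reducible. Reducible parabolic pairs commute, so each disc commutes with $h$. Thus the representation of $T_i$ is abelian, and it is determined by the meridians of the two arcs.

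We deduce that $\dim\Rep(T_2)\leq4$. If the middle disc is non-abelian, it determines the representation up to finitely many choices. If it is abelian, then either we are in the case just discussed, or its meridians are sent to a pair $(a,a^{\pm1})$. The latter case gives dimension at most $2+1+1$.

Now let $\rho\in\Rep(K_n)$. If $\rho(h_1)$ is central, then by \eqref{eqn:unknot} one meridian determines $\rho|_{T_2}$ up to finitely many choices, and we get dimension at most $2+1$. If a side disc of $T_1$ is non-abelian, then $\rho|_{T_2}$ determines $\rho$ up to finitely many choices. In the remaining case $\rho|_S$ is abelian and $\rho(h_1)$ is non-central. For $c=\pm2$, the restriction $\rho|_{T_1}$ is then abelian, so $\rho|_{T_2}$ determines $\rho$. For $c\neq\pm2$, the restriction $\rho|_S$ depends on two parameters, and each middle disc adds at most one.
\end{proof}

From now on $c$ is generic.

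\begin{claim}\label{claim:limit}
(i) If a non-abelian representation of $[\pm1/2]$ or $[\pm1/3]$ is abelian on a side disc, then the tangle is $[\pm1/3]$, $u=1$, and $h$ is sent to $I$.

(ii) Every representation of $T_2$, and every representation of $T_1$ not sending $h_1$ to $I$, is a limit of representations with $x_\infty\notin\{0,4,\kappa\}$.
\end{claim}
\begin{proof}
(i) The differential of $\tr\,ab$ on $\Ccal^2$ vanishes exactly at the commuting pairs. So $du\neq0$ and $dx_\infty=0$, which means that $u$ is a critical point of the polynomial in \eqref{eqn:twist}. The meridians of the disc are sent to $(a,a^{-1})$ or $(a,a)$, so the critical value is $0$ or $\kappa$, respectively. The only critical value of $u(\kappa-u)$ is $\kappa^2/4$. Those of $\Phi$ are $\Phi(1)=0$ and $4(\kappa-1)^3/27$. This proves (i).

(ii) The variety $\Rep(T_i)$ is a fiber product of two copies of $\Ccal^2$ over $\Ccal^2$, so its components have dimension at least $4$. Fix the value of $x_\infty$. By Claim \ref{claim:dim}, the representations that are non-abelian on the middle disc form a set of dimension at most $3$. The abelian representations of the middle disc depend on two parameters. By (i), each has finitely many extensions over $[-1/2]$, and also over $[\pm1/3]$ unless $h$ is sent to $I$. So the representations in question with a given value of $x_\infty$ form a set of dimension at most $3$.
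\end{proof}

\subsubsection*{The curve of $T_1$}
The curve $Z_{T_1}=\{\Phi(u_1)=\Phi(u_2)\}$ is the union of the diagonal and a conic $\Gamma$. The tangle $T_1$ is the double of $[1/3]$ along its middle disc. At a diagonal point with $x\notin\{0,\kappa\}$, the two halves carry conjugate representations that agree on the irreducible middle disc, so they are equal. Thus the curve $a_-a_+^{-1}$ of slope $0$ is sent to $I$, and
\begin{equation}\label{eqn:diag}
y=\sigma=0,\qquad\omega_{T_1}=\frac{dx}{\Phi'(u_1)^2}.
\end{equation}

On $\Gamma$, let $w=\kappa+2-u_1-u_2$ be the third root of $\Phi-x$. Then
\[x=\Phi(w),\quad u_1u_2w=\kappa-x,\quad(u_1-1)(u_2-1)=(\kappa-w)(1-w),\quad(u_1-u_2)^2=(\kappa-w)(3w+\kappa-4).\]
Lemma \ref{lem:sum} and \eqref{eqn:twist} give
\[y=\frac{(u_1-u_2)^2}{w(\kappa-w)}=3+\frac{\kappa-4}w,\qquad\frac{2\sigma-xy}{xy}=\nu=\frac{\kappa-2-w-2/(1-w)}{u_2-u_1}.\]
Eliminating $w$, we see that $\Gamma$ maps to the zero set of
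\[F=x(y-3)^3-(\kappa y-4\kappa+4)(y-\kappa+1)^2.\]
The function $w=(\kappa-4)/(y-3)$ identifies the plane curve $F=0$ with $\Cbb^\ast$. Both $\Gamma\setminus\{w=0\}$ and $\{F=0\}\subset V$ are double covers of this curve, and exchanging $u_1$ and $u_2$ changes the sign of $\nu$. So the map between them is finite and birational. It is therefore an isomorphism over the smooth points of $\{F=0\}\subset V$.

Since $\Phi'(u_1)\Phi'(u_2)=(u_1-u_2)^2\Phi'(w)$, we have on $\Gamma$
\[\omega_{T_1}=\frac{dw}{(u_1-u_2)^2}=-\frac{dy}{y(\kappa y-4\kappa+4)}.\]
Also $dF\wedge dy=(y-3)^3dx\wedge dy$. At a smooth point of $\{F=0\}$ with $xy\neq0$, for $e_1\neq0$ tangent and $e_2$ transverse to this curve, we obtain
\begin{equation}\label{eqn:conic}
\frac{\omega_{T_1}(e_1)}{\Omega(e_1,e_2)}=\frac{2\sigma-xy}{xy}\cdot\frac{(y-\kappa+1)^2}{dF(e_2)}.
\end{equation}

\subsubsection*{The curve of $T_2$}
Write $\kappa-\alpha$ and $\beta+1$ for the coordinates $u$ of $[-1/2]$ and $[1/3]$. Then $Z_{T_2}$ is the smooth cubic
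\[z=\alpha(\kappa-\alpha)=(\kappa-1-\beta)\beta^2.\]
Let $E$ be its projective closure. The form $\omega:=\omega_{T_2}=d\beta/(2\alpha-\kappa)$ is holomorphic on $E$. Put $Q=\beta^2-\kappa\beta+\kappa$, so that
\[\kappa-z=(\beta+1)Q,\qquad(\alpha+\beta-\kappa)(\alpha-\beta)=\beta Q.\]

Let $y_k$ be the value at the slope $1/k$ of $T_2$. Let $\sigma_k=x+y_{k-1}+y_k-\kappa$ and $f_k=\sigma_k/y_{k-1}$. Thus $y_0=z$, $y_n=y$, $y_{n-1}=y'$ and $\sigma_n=\sigma$. Lemma \ref{lem:sum} with $\nu'=1-2/(\kappa-\alpha)$ and $\nu''=2/\beta-1$ gives
\begin{equation}\label{eqn:x}
x=\frac{\alpha Q}{(\alpha-\beta)^2},\qquad f_1=x\left(1+\frac1\beta-\frac\beta\alpha\right)=\frac{\alpha+\beta-z}{\beta(\alpha-\beta)},\qquad\sigma_1=x\left(z+\beta(\alpha-\beta-1)\right).
\end{equation}
The relation \eqref{eqn:V} gives
\begin{equation}\label{eqn:rec}
\sigma_{k+1}=xy_k-\sigma_k,\qquad y_k=y_{k-1}f_k^2/x,\qquad f_{k+1}=x(1-1/f_k).
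\end{equation}
In particular, each $y_k$ is a polynomial in $\kappa,\alpha,\beta,x$.

The function $x$ has three poles on $E$, all simple: the point at infinity and the two points with $Q=0$, $\alpha=\beta$. By \eqref{eqn:x} and \eqref{eqn:rec}, each $f_k$ has simple poles there, and $y$ has poles of orders $n+6$, $n$, $n$. Counted with multiplicity, $y$ therefore has $3n+6$ zeros on $E$, and $F$ has $9n+21$.

Let $p_\pm$ be the two points with $Q=0$, $\alpha=\kappa-\beta$, and let $o$ be the point $(\alpha,\beta)=(\kappa,\kappa-1)$. The zeros of $x$ are $p_\pm$ and $(0,\kappa-1)$, and they are simple. We have $(x,y,z)=(0,0,\kappa)$ at $p_\pm$, and $(x,y,z)=(\kappa,0,0)$ at $o$.

\begin{claim}\label{claim:zeros}
The zeros of $F$ on $E$ are simple. The function $y$ has simple zeros at $o$ and $p_\pm$, and its other zeros are double. The functions $F$ and $y$ have no common zero. At the zeros of $F$ and the double zeros of $y$ we have $x,z\notin\{0,\kappa\}$.
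\end{claim}
\begin{proof}
These are constructible conditions on $\kappa$, so it suffices to check them for $\kappa=4+\delta^2$ with $\delta\neq0$ small. We use two charts, in each of which $E$, $x$ and $y$ depend holomorphically on $\delta$ near $\delta=0$.

At $\delta=0$ the cubic is nodal, and is parametrized by $\alpha=2+2\cos3\theta$, $\beta=1+2\cos2\theta$. The first chart is its part with $\alpha\neq\beta$, that is, with $\cos\theta\notin\{1/2,\pm\sqrt3/2\}$. By \eqref{eqn:x}, a Markoff map of $T_2$ is given there by $X_0=2\cos(\theta/2)$ and $X_{1/k}=2\sin((k+6)\theta/2)$. So
\[x=2+2\cos\theta,\qquad y=2-2\cos(n+6)\theta,\]
and $x$ is a coordinate on this chart.

For the second chart, put $\alpha=2+\delta A$ and $\beta=2+\delta B$ with $A\neq B$. The limit curve is $A^2=3B^2-2$. On it, $x=(A+B)/(A-B)$, $z=4$ and $f_1=x/2$. We may thus take $X_0=2\cos(\theta/2)$ and $X_{1/k}=2\cos(k\theta/2)$, so that
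\[x=2+2\cos\theta,\qquad y=2+2\cos n\theta.\]
Each value of $x$ with $\cos\theta\neq\pm\sqrt3/2$ is taken at two points, where $x$ is a local coordinate. As $n$ is prime to $6$, the values of $\cos\theta$ excluded in the two charts give $y\in\{1,2\pm\sqrt3\}$. They therefore do not occur below.

For $\delta\neq0$, the zeros of $F$ correspond to the solutions on $E\times\Cbb$ of
\[x=\Phi(w),\qquad w(y-3)=\delta^2.\]
At $\delta=0$ there are $1+2$ solutions with $w=0$ and $x=4$ in the two charts, and they have $y\neq3$. There are also $(n+6)+2n$ simple zeros of $y-3$. These have $x\notin\{0,4\}$, so each gives three simple non-zero roots $w$ of $\Phi(w)=x$. All these $9n+21$ solutions have non-zero Jacobian, so they persist for small $\delta$. They exhaust the zeros of $F$, which are therefore simple. Their limits show that $x\neq0$. They also show that $x\neq\kappa$, because if $x$ is near $4$, then $w$ is small and non-zero, while $\Phi(0)=\kappa$ and $\Phi'(0)\neq0$.

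At $\delta=0$ the function $y$ has one simple zero in the first chart and two in the second. These are the limits of $o$ and $p_\pm$. Its other zeros are double and have $x\notin\{0,4\}$, and the total multiplicity is $3n+6$. So for small $\delta$ the zeros $o,p_\pm$ are simple, while the others have multiplicity at most two and satisfy $x\notin\{0,\kappa,4(\kappa-1)^3/27\}$. They are double because $xyy'=\sigma^2$ and $y'=\kappa-x\neq0$ there. Since $F(x,0)=4(\kappa-1)^3-27x$, the function $F$ does not vanish at any zero of $y$.

It remains to check that $yF\neq0$ at the five points with $z\in\{0,\kappa\}$ other than $o$, $p_\pm$ and the poles of $x$. When $z=0$ we have $y=(\kappa-x)U_n(\sqrt x)^2$, with $U_n$ as in \eqref{eqn:cheb}. At $(0,\kappa-1)$ this gives $(x,y)=(0,\kappa)$ and $F=-(\kappa-2)^2$. At $(\kappa,0)$ it gives $(x,y)=(1,\kappa-1)$ and $F=(\kappa-4)^3$. At $(0,0)$ we have $x=\kappa-1$, so $(x,y)\to(3,1)$ as $\delta\to0$. At the two points with $\beta=-1$ we have $(x,y)\to(2,2)$. At the last three points $F$ tends to $(x-4)(y-3)^3\neq0$.
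\end{proof}

\begin{claim}\label{claim:chars}
The set $\tr_\mu^{-1}(c)$ consists of one character over each zero of $F$ on $E$ and three characters over each double zero of $y$. All of them satisfy the hypotheses of Lemma \ref{lem:glue}.
\end{claim}
\begin{proof}
Let $\rho\in\Rep(K_n)$ be irreducible. Suppose that $\rho(h_1)=I$. Then $\rho|_{T_2}$ is abelian by \eqref{eqn:unknot}, so $x=z=0$. As $n$ is odd, this gives $y=\kappa$. The commuting meridians $a_\pm$ of $T_1$ then satisfy $\rho(a_+)=\rho(a_-)^{-1}$, so $u_1+u_2=\kappa$. But $\Phi(u_i)=x=0$ gives $u_1,u_2\in\{1,\kappa\}$, which is impossible for generic $\kappa$. Hence $\rho(h_1)\neq I$.

By Claim \ref{claim:limit}(ii) and continuity, $\rho|_{T_2}$ gives a point of $E$ that is not a pole of $x$, and its traces on $S$ are the values of our functions at this point. By the same claim for $T_1$, either $F=0$ at this point, or $\rho$ sends the curve of slope $0$ of $T_1$ to $I$.

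In the second case $y=0$, and we must exclude $o$ and $p_\pm$. Suppose that $\rho$ lies over one of these points. If it is abelian on the middle disc of $T_2$, then Claim \ref{claim:limit}(i) and $\beta\neq0$ show that it is abelian on $T_2$. The same claim and $\rho(h_1)\neq I$ then show that it is abelian on $T_1$. So $\rho$ is abelian, a contradiction.

If $\rho$ is non-abelian on that disc, then $H^1(T_2)$ is the tangent line of $E$, as in the proof of Lemma \ref{lem:glue}. So $\Rep(T_2)$ is smooth of dimension $4$ at $\rho|_{T_2}$, and its map to $E$ is a submersion there. As $y$ has a simple zero, $dy\neq0$ on $\Rep(T_2)$. But the trace of a curve sent to $I$ has zero differential, again a contradiction.

Conversely, take a zero of $F$ or a double zero of $y$. By Claim \ref{claim:zeros} it determines one conjugacy class of representations of $T_2$, and this class is good. It glues in exactly one way to each class of representations of $T_1$ with the same image in $V$.

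At a zero of $F$, the curve $\{F=0\}\subset V$ is smooth and transverse to $E$, because the zero is simple. Since $y\neq0$, there is exactly one point of $Z_{T_1}$ over it. This point has $u_1\neq u_2$, so it is a smooth point of $Z_{T_1}$.

At a double zero of $y$ we have $xF\neq0$. The points of $Z_{T_1}$ over it are thus the three diagonal points given by the simple roots of $\Phi-x$. The function $\sigma$ has a simple zero on $E$ there, which gives transversality.
\end{proof}

The generic fiber of $\tr_\mu$ is thus finite, and every fiber has dimension at most one by Claim \ref{claim:dim}. So $\dim\Xcal_{K_n}\leq1$. Every component of the variety of irreducible characters of a knot has dimension at least one \cite[Proposition 3.2.1]{CS83}. This proves the assertion on dimensions.

\subsubsection*{The sum}
Consider the meromorphic form on $E$
\[\eta=\frac{2\sigma-xy}{xy}\cdot\frac{(y-\kappa+1)^2}{F}\,\omega=\left(\frac2{f_n}-1\right)\frac{(y-\kappa+1)^2}{F}\,\omega.\]
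We compare its residues with the quantities $\omega_{T_1}(e_1)\omega(e_2)/\Omega(e_1,e_2)$ of Lemma \ref{lem:glue}. At a zero of $F$ the two agree by \eqref{eqn:conic}.

At a double zero of $y$ we have $\Omega=dx\wedge d\sigma/(xy')$. The residue theorem for $du/((\Phi(u)-x)\Phi'(u))$ gives
\[\sum_{\Phi(u)=x}\frac1{\Phi'(u)^2}=\frac1{2(\kappa-1)}\left(\frac1x-\frac1{x-4(\kappa-1)^3/27}\right)=\frac{2(\kappa-1)^2}{xF(x,0)}.\]
By \eqref{eqn:diag}, the three characters over this point contribute $2(\kappa-1)^2y'\omega(e_2)/(F\,d\sigma(e_2))$ in total. This is again the residue of $\eta$, since $1/f_n=y'/\sigma$.

The form $\eta$ is holomorphic at the poles of $x$, where both $1/f_n$ and $(y-\kappa+1)^2/F$ vanish. It is holomorphic at $o$ and at $(0,\kappa-1)$, where $xy$ has a simple zero and $\sigma=0$. The only remaining poles are $p_\pm$. Lemma \ref{lem:glue} and the residue theorem therefore give
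\begin{equation}\label{eqn:ghost}
\sum_{\chi\in\tr_\mu^{-1}(c)}\frac1{\Tbb_\mu(\chi)}=\pm2\left(\mathrm{Res}_{p_+}\eta+\mathrm{Res}_{p_-}\eta\right).
\end{equation}

At $p_\pm$ the function $x$ is a local coordinate, and $\beta/\alpha=\beta-1$. From \eqref{eqn:x} we find at these points
\[\frac\omega{dx}=\frac{2-\beta}{Q'(\beta)},\qquad\frac{f_1}x=2-\beta+\frac1\beta,\qquad\frac{(y-\kappa+1)^2}F=\frac1{4(\kappa-1)}.\]
The recursion \eqref{eqn:rec} gives $f_{k+2}=x+f_k/(1-f_k)$. So $f_n/x$ takes the value $j+1-\beta+1/\beta$ at $p_\pm$, where $n=2j-1$. Up to sign, the sum \eqref{eqn:ghost} is thus
\[\frac1{\kappa-1}\sum_{Q(\beta)=0}\frac{\beta(2-\beta)}{(1+(j+1)\beta-\beta^2)\,Q'(\beta)}=\frac1{\kappa-1}\sum_{Q(\beta)=0}\frac{(2-\kappa)\beta+\kappa}{((j+1-\kappa)\beta+\kappa+1)\,Q'(\beta)}.\]
The last sum is the divided difference of a M\"obius function at the two roots of $Q$. These roots have sum and product $\kappa$, so the expression equals
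\[\frac1{\kappa-1}\cdot\frac{(2-\kappa)(\kappa+1)-\kappa(j+1-\kappa)}{\kappa(j+1-\kappa)(j+2)+(\kappa+1)^2}=\frac{j\kappa-2}{(\kappa-1)\left((j+1)\kappa^2-(j^2+3j+4)\kappa-1\right)}.\]
Theorem \ref{thm:main2} follows. \qed

\end{document}
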